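\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[Residual finiteness of fundamental $n$-quandles]{A short proof that fundamental $n$-quandles of links are residually finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dhanwani, Saraf and Singh showed that, for every $n \ge 2$, every oriented link in the 3-sphere has a residually finite fundamental $n$-quandle. Their argument rests on separability theorems for Haken, Seifert fibered and hyperbolic 3-manifolds. We give a short proof whose only deep input is the residual finiteness of 3-manifold groups. An intersection number computation shows that, in the link group modulo $n$-th powers of meridians, each peripheral subgroup either is the centraliser of its meridian or contains a virtual retract with finite index. In both cases it is separable for an elementary reason.
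\end{abstract}

\maketitle

\section{Introduction}

A group is residually finite if its elements can be told apart in finite quotients, and a subgroup is separable if the same is true of its cosets. The second property is usually much harder to establish than the first. There is one familiar exception: in a residually finite group, the subgroup fixed by an endomorphism is automatically separable. Long and Niblo \cite{LN} applied this principle to the double of a 3-manifold in order to separate boundary subgroups. It also lies behind the use of virtual retractions in separability questions \cite{LR}. The purpose of this paper is to show that it governs the fundamental $n$-quandles of links as well.

The fundamental quandle $Q(L)$ of an oriented link $L$ in $\mathbb{S}^3$ was introduced by Joyce \cite{Joyce} and Matveev \cite{Matveev}. Its elements are the cosets of the peripheral subgroups of the link group. Starting from the theorem of Long and Niblo, Bardakov, Singh and Singh \cite{BSS1, BSS2} proved that $Q(L)$ is residually finite. For each $n \ge 2$, this quandle has a canonical quotient $Q_n(L)$, the fundamental $n$-quandle, which Winker \cite{Winker} related to the $n$-fold cyclic branched cover $\widetilde{M}_n(L)$. Hoste and Shanahan \cite{HS} described $Q_n(L)$ by peripheral cosets in the quotient $G$ of the link group by the $n$-th powers of the meridians, and determined when it is finite.

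Dhanwani, Saraf and Singh \cite{DSS} then proved that $Q_n(L)$ is residually finite for every $L$ and every $n \ge 2$. To separate the peripheral subgroups of $G$, they show that $\pi_1(\widetilde{M}_n(L))$ is abelian subgroup separable. This involves the prime decomposition, a separability theorem for free products, and a division into three cases by geometrisation. The Haken case is a theorem of Hamilton \cite{Hamilton}, the Seifert fibered case comes from double coset separability \cite{Niblo}, and the hyperbolic case comes from subgroup separability, which rests on Agol's theorem \cite{Agol}. One could quote \cite{Hamilton} in the hyperbolic case too, but the case division and the other separability theorems would remain.

In this paper, we replace all of these steps by two elementary ones. Let $m$ and $\ell$ be the meridian and the longitude of a component of $L$, and let $P=\langle m, \ell \rangle \le G$. If $P$ is the centraliser of $m$, then it is the fixed subgroup of an inner automorphism. If not, then in the cover of the link exterior determined by $P$ there is a compact 2-chain whose boundary consists of meridians and meets the longitude algebraically $1 \bmod n$ times (Proposition \ref{cocycle exists}). Counting intersections with this chain retracts a finite index subgroup of $G$ onto $\langle \ell \rangle$ (Proposition \ref{cocycle separates}). Either way $P$ is separable (Corollary \ref{peripheral separable}), and the theorem of \cite{DSS} follows in full (Theorem \ref{main}).

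The only deep result used is that closed 3-manifold groups are residually finite (Theorem \ref{hempel}). This does depend on geometrisation. However, it is already part of the earlier proof, as the case of the trivial subgroup, and the main theorem in turn implies it for $\widetilde{M}_n(L)$ modulo a central subgroup (Remark \ref{converse}). Beyond it, we need only covering spaces and Poincar\'e--Lefschetz duality, and split or composite links require no separate treatment. The reduction to peripheral separability is the one used in \cite{BSS2, DSS}, and we include its short proof. What is new is the proof of that separability.

\section{Preliminaries}

A {\it quandle} is a set $X$ with a binary operation $*$ such that, for each $y \in X$, the map $S_y \colon x \mapsto x*y$ is an automorphism of $(X,*)$ fixing $y$. These maps generate the group $\Inn(X)$. We write $x *^n y=S_y^n(x)$. A quandle is {\it residually finite} if any two distinct elements have distinct images under some homomorphism to a finite quandle.

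\begin{example}\label{coset quandle}
Let $\Gamma$ be a group and, for each $i$ in an index set, let $A_i$ be an abelian subgroup and $a_i \in A_i$. The disjoint union of the sets $A_i \backslash \Gamma$ of right cosets is a quandle under
$$A_i x * A_j y = A_i\, x y^{-1} a_j y.$$
We denote it by $\sqcup_i (A_i \backslash \Gamma, a_i)$. A group homomorphism $f \colon \Gamma \to F$ induces a quandle homomorphism
$$\sqcup_i (A_i \backslash \Gamma, a_i) \to \sqcup_i (f(A_i) \backslash F, f(a_i)), \qquad A_i x \mapsto f(A_i) f(x).$$
\end{example}

\subsection{Coset representation of fundamental $n$-quandles}

Throughout, $n \ge 2$ is an integer and $L$ is an oriented link in $\mathbb{S}^3$ with components $K_1, \ldots, K_r$. Let $E$ be its exterior and $\pi=\pi_1(E)$. Let $\mu_i, \lambda_i \in \pi$ be a meridian and a longitude of $K_i$, joined to the base point by a common path, and put $\Pi_i=\langle \mu_i, \lambda_i \rangle$. The classical description of the fundamental quandle is
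$$Q(L) \cong \sqcup_i (\Pi_i \backslash \pi, \mu_i);$$
see \cite{Joyce, Matveev}, and for links \cite{FR} and \cite[Section 3]{BSS2}.

The {\it fundamental $n$-quandle} $Q_n(L)$ is the quotient of $Q(L)$ by the relations $x *^n y=x$ for all $x,y$. It is equivalent to impose these relations on generators only, since every $S_y$ is conjugate to one with $y$ a generator, and an automorphism fixing all generators is trivial. In particular, $Q_n(L)$ is finitely presented.

Let $R$ be the normal closure of $\mu_1^n, \ldots, \mu_r^n$ in $\pi$, and set $G=\pi/R$. We write $m_i$, $\ell_i$ and $P_i$ for the images of $\mu_i$, $\lambda_i$ and $\Pi_i$ in $G$. Thus $P_i$ is abelian, and $\langle \ell_i \rangle$ has index at most $n$ in $P_i$. The following description is due to Hoste and Shanahan \cite{HS}.

\begin{prop}\label{cosets}
There is an isomorphism $Q_n(L) \cong \sqcup_i (P_i \backslash G, m_i)$.
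\end{prop}

\begin{proof}
In $Q(L)$ we have $\Pi_i x *^n \Pi_j y=\Pi_i x (y^{-1} \mu_j^n y)$, and the elements $y^{-1} \mu_j^n y$ generate $R$. So the defining relations of $Q_n(L)$ generate the equivalence relation whose classes are the $R$-orbits. These orbits are exactly the fibres of the surjective homomorphism $Q(L) \to \sqcup_i (P_i \backslash G, m_i)$.
\end{proof}

\subsection{Cyclic branched covers}

The next theorem is due to Hempel \cite{Hempel}, given the geometrisation theorem of Thurston and Perelman; see also \cite{AFW}.

\begin{theorem}\label{hempel}
The fundamental group of a closed orientable 3-manifold is residually finite.
\end{theorem}

As observed in \cite{DSS}, it applies to $G$ by way of the branched cover.

\begin{corollary}\label{G res finite}
The group $G$ is residually finite.
\end{corollary}

\begin{proof}
Let $\pi^0$ be the kernel of the map $\pi \to \mathbb{Z}_n$ sending each $\mu_i$ to $1$. The closed manifold $\widetilde{M}_n(L)$ is obtained from the corresponding cover of $E$ by attaching solid tori that kill the lifts of the $\mu_i^n$. By van Kampen's theorem, its fundamental group is $\pi^0/R$. Thus $G$ has a residually finite subgroup of index $n$, and is therefore residually finite.
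\end{proof}

\section{Separability and fundamental $n$-quandles of links}

\subsection{Separability of subgroups via cocycles}

A subgroup $A$ of a group $\Gamma$ is {\it separable} if, for each $x \in \Gamma$ outside $A$, some homomorphism $f$ from $\Gamma$ to a finite group satisfies $f(x) \notin f(A)$. Equivalently, $A$ is an intersection of finite index subgroups, that is, $A$ is closed in the profinite topology. The following observation is well known; compare \cite{LN} and \cite[Section 3]{BW}.

\begin{prop}\label{fixed}
If $\alpha$ is an endomorphism of a residually finite group $\Gamma$, then $\Fix(\alpha)=\{x \in \Gamma \mid \alpha(x)=x\}$ is separable. In particular, centralisers of elements and retracts are separable in $\Gamma$.
\end{prop}

\begin{proof}
If $\alpha(x) \ne x$, choose $f \colon \Gamma \to F$ with $F$ finite and $f(\alpha(x)) \ne f(x)$. Then $(f, f\alpha) \colon \Gamma \to F \times F$ sends $\Fix(\alpha)$ into the diagonal and $x$ outside it.
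\end{proof}

\begin{definition}\label{def cocycle}
Let $P$ be a subgroup of $\Gamma$. A {\it finitely supported cocycle} on $P \backslash \Gamma$ is a function $c \colon (P \backslash \Gamma) \times \Gamma \to \mathbb{Z}$ such that:
\begin{enumerate}
\item $c(v,gh)=c(v,g)+c(vg,h)$ for all $v \in P \backslash \Gamma$ and $g,h \in \Gamma$.
\item For each $g \in \Gamma$, we have $c(v,g)=0$ for all but finitely many $v$.
\end{enumerate}
\end{definition}

In our application, $c(v,g)$ will count the intersections of a compact 2-chain with the lift of $g$ starting at $v$.

\begin{prop}\label{cocycle separates}
Let $\Gamma$ be a residually finite group, $P$ an abelian subgroup, and $\ell \in P$ an element such that $[P : \langle \ell \rangle]$ is finite. If there is a finitely supported cocycle $c$ on $P \backslash \Gamma$ with $c(P,\ell) \ne 0$, then $\langle \ell \rangle$ is a retract of a finite index subgroup of $\Gamma$, and $P$ is separable in $\Gamma$.
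\end{prop}

\begin{proof}
If $g$ commutes with $\ell$, then expanding $c(P,g\ell)=c(P,\ell g)$ gives $c(P,g)+c(Pg,\ell)=c(P,\ell)+c(P,g)$. Hence
\begin{equation}\label{no cancellation}
c(Pg,\ell)=c(P,\ell) \quad \text{for all } g \in \C_\Gamma(\ell).
\end{equation}

Let $Pg_1, \ldots, Pg_s$ be the cosets $v$ with $c(v,\ell) \ne 0$. Choose a homomorphism $f$ from $\Gamma$ to a finite group $F$ such that $f([g_j,\ell]) \ne 1$ whenever $[g_j,\ell] \ne 1$. The subgroup $H=f^{-1}(\C_F(f(\ell)))$ has finite index and contains $P$, and every $g_j$ that lies in $H$ commutes with $\ell$. Define
$$\phi \colon H \to \mathbb{Z}, \qquad \phi(h)=\sum_{v \in P \backslash H} c(v,h).$$
The sum is finite by Definition \ref{def cocycle}(2). Since $H$ permutes $P \backslash H$, Definition \ref{def cocycle}(1) shows that $\phi$ is a homomorphism. By \eqref{no cancellation}, every non-zero term of $\phi(\ell)$ equals $c(P,\ell)$, and $v=P$ gives such a term. Therefore $d=\phi(\ell)$ is non-zero.

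Now $H_0=\phi^{-1}(d\mathbb{Z})$ has finite index in $\Gamma$, and $h \mapsto \ell^{\phi(h)/d}$ retracts $H_0$ onto $\langle \ell \rangle$. By Proposition \ref{fixed}, $\langle \ell \rangle$ is an intersection of finite index subgroups of $H_0$, so it is closed in the profinite topology on $\Gamma$. The subgroup $P$ is a finite union of cosets of $\langle \ell \rangle$, so it is closed as well.
\end{proof}

\subsection{Peripheral subgroups and residual finiteness of $Q_n(L)$}

We return to the group $G=\pi/R$. The next proposition is the topological step of the proof.

\begin{prop}\label{cocycle exists}
If $P_i \ne \C_G(m_i)$, then there is a finitely supported cocycle $c$ on $P_i \backslash G$ with $c(P_i,\ell_i) \equiv 1 \pmod n$.
\end{prop}

\begin{proof}
We drop the index $i$ and move the base point to the boundary torus of $K_i$, so that $\mu$ and $\lambda$ are simple loops on that torus. Let $Y \to E$ be the cover corresponding to the preimage of $P$ in $\pi$. It is an orientable 3-manifold, possibly non-compact. The fibre over the base point is $P \backslash G$, and we write $o$ for the point $P$ of this fibre. If $\gamma$ is a based loop representing $g \in G$, then its lift $\gamma_v$ starting at $v$ ends at $vg$. By an {\it $n$-meridian} we mean a loop in $\partial Y$ that lifts a meridian circle of $\partial E$ traversed $n$ times. We record two facts.
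\begin{enumerate}
\item[(a)] The lifts $\mu_o$ and $\lambda_o$ are closed, so the component $T$ of $\partial Y$ through $o$ maps homeomorphically onto the boundary torus of $K_i$. In particular, $o$ is the only point of the fibre on $T$.
\item[(b)] The group $R$ acts trivially on the fibre, so each lift of a conjugate of any $\mu_j^n$ is closed and freely homotopic to an $n$-meridian. Hence each lift of an element of $R$ is a loop homologous to an integral combination of $n$-meridians.
\end{enumerate}

Choose $g \in \C_G(m)$ outside $P$, represented by a loop $\gamma$. Since $ogm=omg=og$, the lift $\mu_{og}$ is closed. Since $og \ne o$, it is disjoint from $T$ by (a). The commutator $\mu \gamma \mu^{-1} \gamma^{-1}$ lies in $R$, and its lift at $o$ is $\mu_o \gamma_o (\mu_{og})^{-1} (\gamma_o)^{-1}$. By (b), there is an integral combination $u$ of $n$-meridians such that the cycle
$$z=\mu_o-\mu_{og}-u$$
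in $\partial Y$ is null-homologous in $Y$.

Orient $Y$ so that the intersection number $\mu_o \cdot \lambda_o$ in $\partial Y$ is $1$. Then
\begin{equation}\label{intersections}
z \cdot \nu=0 \ \text{ for every $n$-meridian } \nu, \qquad z \cdot \lambda_o \equiv 1 \pmod n.
\end{equation}
Indeed, all the loops in $z$ lie over meridian circles, and $\nu$ can be pushed off them to lie over a parallel circle. For the congruence, $\mu_{og}$ misses $T$, and an $n$-meridian either misses $T$ or is homologous in $T$ to $\pm n\mu_o$.

Triangulate $E$ with the base point as a vertex, and lift the triangulation to $Y$. Since $z$ is null-homologous in $Y$, its class is the boundary of a class $S \in H_2(Y,\partial Y;\mathbb{Z})$. Under Poincar\'e--Lefschetz duality
$$H_2(Y,\partial Y;\mathbb{Z}) \cong H^1_c(Y;\mathbb{Z}),$$
the boundary map corresponds, up to sign, to restriction to $\partial Y$ (see \cite[Section 3.3]{Hatcher}). So the dual of $S$ or $-S$ is represented by a simplicial 1-cocycle $\omega$ that vanishes on all but finitely many edges and satisfies $\omega(\beta)=z \cdot \beta$ for every loop $\beta$ in $\partial Y$.

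For $\delta \in \pi$, represented by an edge loop, set
$$c(v,\delta)=\omega(\delta_v).$$
This depends only on the homotopy class of $\delta$, and concatenation of lifts gives the identity in Definition \ref{def cocycle}(1). By (b) and \eqref{intersections}, we have $c(v,\delta)=0$ for all $v$ and all $\delta \in R$. That identity then shows that $c(v,\delta)$ depends only on $v$ and the image of $\delta$ in $G$. If $\delta$ has $q$ edges, then each edge of $Y$ lies on at most $q$ of the lifts $\delta_v$, which gives Definition \ref{def cocycle}(2). Finally, $c(o,\ell)=z \cdot \lambda_o \equiv 1 \pmod n$.
\end{proof}

\begin{corollary}\label{peripheral separable}
Each $P_i$ is separable in $G$.
\end{corollary}

\begin{proof}
The group $G$ is residually finite by Corollary \ref{G res finite}. If $P_i=\C_G(m_i)$, apply Proposition \ref{fixed}. Otherwise, Proposition \ref{cocycle exists} provides a cocycle with $c(P_i,\ell_i) \ne 0$, because $n \ge 2$, and Proposition \ref{cocycle separates} applies.
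\end{proof}

The theorem of Dhanwani, Saraf and Singh now follows.

\begin{theorem}\label{main}
For every oriented link $L$ in $\mathbb{S}^3$ and every $n \ge 2$, the quandle $Q_n(L)$ is residually finite.
\end{theorem}

\begin{proof}
By Proposition \ref{cosets} and Example \ref{coset quandle}, each homomorphism $f$ from $G$ to a finite group $F$ induces a homomorphism from $Q_n(L)$ to the finite quandle $\sqcup_i (f(P_i) \backslash F, f(m_i))$. Let $P_i x$ and $P_j y$ be distinct elements of $Q_n(L)$. If $i \ne j$, then their images are distinct for every $f$. If $i=j$, then $xy^{-1} \notin P_i$, and Corollary \ref{peripheral separable} gives an $f$ with $f(xy^{-1}) \notin f(P_i)$. For this $f$, the images are again distinct.
\end{proof}

The word problem is solvable in any finitely presented residually finite quandle \cite[Theorem 5.11]{BSS1}, so we also recover the following consequence from \cite{DSS}.

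\begin{corollary}
The word problem for $Q_n(L)$ is solvable.
\end{corollary}

We end by explaining the roles of the two main ingredients. If $P_i=\C_G(m_i)$ for all $i$, then $P_i x \mapsto x^{-1} m_i x$ identifies each $P_i \backslash G$ with a conjugacy class of $G$, and no cocycle is needed. For the full fundamental quandle of a knot, Ryder \cite{Ryder} showed that the analogous map fails to be injective exactly when the knot is composite. Such a failure also occurs for every $n \ge 2$.

\begin{example}
Let $L$ be the connected sum of two Hopf links, with middle component $K_1$. Then $E$ is the product of a circle, representing $\mu_1$, with a pair of pants, and $G \cong \mathbb{Z}_n \times (\mathbb{Z}_n * \mathbb{Z}_n)$. The meridian $m_1$ is central and $G$ is non-abelian, so $P_1 \ne \C_G(m_1)$. Here $Y$ is the product of a circle with a surface, and $S$ can be taken to be a vertical annulus joining $T$ to another boundary component.
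\end{example}

\begin{remark}\label{converse}
Theorem \ref{main} gives back most of the case of Theorem \ref{hempel} that was used. A surjection of quandles $X \to X'$ induces a homomorphism $\Inn(X) \to \Inn(X')$, so the residual finiteness of $Q_n(L)$ passes to $\Inn(Q_n(L))$; compare \cite{BSS1}. This group is the quotient of $G$ by the kernel of its action on $\sqcup_i P_i \backslash G$. An element of the kernel lies in every conjugate of every $P_i$, so it commutes with every conjugate of every $m_i$ and is central. Thus any proof of Theorem \ref{main} shows that $\pi_1(\widetilde{M}_n(L))$ is residually finite modulo a central subgroup.
\end{remark}

\end{document}
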